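\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title{Markov Bases of Binary Graph Models via 2-Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Develin and Sullivant proved that the binary graph models of the cycle
and of the complete bipartite graph $K_{2,n}$ have Markov bases in
degrees two and four. We prove both statements with one short,
elementary argument. We complete the graph to a 2-tree, and use the
triangle inequality for Hamming distance to correct the marginals on
the added edges by moves of degree two. We also recover the explicit
generators. With no further work, the argument gives the degree bound
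of Kr\'al', Norine and Pangr\'ac for all graphs without a $K_4$ minor.
\end{abstract}

\section{Introduction and Definitions}

One way to test a statistical model against a contingency table is to
compare the table with random tables having the same marginals.
Diaconis and Sturmfels \cite{DiS} proposed generating these by a random
walk whose steps come from a fixed set of moves. The walk must be able
to reach every table with the given marginals, and it is desirable that
the moves be small. We study this question when every variable has two
states and the marginals are indexed by the edges of a graph.

Let $G$ be a simple graph with vertex set $V$. We record a table as a
{\bf tableau}: a $0/1$ matrix $A$ with one column for each vertex and
one row for each observation. The order of the rows is immaterial. The
{\bf $uv$-marginal} of $A$ is the multiset of pairs read from the
columns $u$ and $v$. Two tableaux have the same {\bf $G$-marginals} if
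they have the same number of rows, the same column sums, and the same
$uv$-marginal for every edge $uv$ of $G$.

\begin{defn}
A {\bf move} of degree $k$ is a pair of $k$-row tableaux $M,N$ with the
same $G$-marginals, written $M-N$. It is applied to a tableau by
replacing a copy of the rows of $M$ with the rows of $N$, or the
reverse. A finite set of moves is a {\bf Markov basis} for $G$ if it
connects every two tableaux with the same $G$-marginals.
\end{defn}

To pass to algebra, take a variable $p_r$ for each $r\in\{0,1\}^V$, and
let $p^A$ be the product of the variables indexed by the rows of $A$.
The toric ideal $I_G\subset\mathbb{C}[p_r]$ of the binary graph model
is spanned by the binomials $p^M-p^N$ of all moves.

\begin{thm}[\cite{DiS}]\label{thm:fund}
A finite set of moves is a Markov basis for $G$ if and only if its
binomials generate $I_G$.
\end{thm}

\begin{exmp}
Let $G$ be the four-cycle with edges $12,23,34,14$. The quadric
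$p_{0000}p_{1010}-p_{1000}p_{0010}$ is the move
\[
\begin{bmatrix}0&0&0&0\\1&0&1&0\end{bmatrix}-
\begin{bmatrix}1&0&0&0\\0&0&1&0\end{bmatrix}.
\]
It preserves the marginals on the four edges, but changes the marginal
on the chord $13$. Our proof uses moves of this kind to adjust the
marginals on chords.
\end{exmp}

The {\bf Markov width} $\mu(G)$ is the largest degree of a minimal
generator of $I_G$. Our purpose is to give a simple proof of the
following result of Develin and Sullivant.

\begin{thm}[{\cite[Theorems 3.1 and 3.3]{DeS}}]\label{thm:DS}
Let $G$ be a cycle $C_n$ with $n\ge3$, or a complete bipartite graph
$K_{2,n}$ with $n\ge2$. Then $I_G$ is generated in degrees $2$ and $4$,
and $\mu(G)=4$.
\end{thm}

The original proof treats the two families by separate case analyses.
Kr\'al', Norine and Pangr\'ac \cite{KNP} extended the bound to all
graphs without a $K_4$ minor. They take the case of cycles as known,
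and use three gluing lemmas in a four-case induction on series-parallel
decompositions. Engstr\"om, Kahle and Sullivant \cite{EKS} derived that
extension from their theory of toric fiber products, and Kahle, Rauh
and Sullivant \cite{KRS} used the same theory to treat the cycle again.

We keep one idea from this work: change the marginal on a missing edge
by quadratic moves, and between those moves act as if the edge were
present. It appears in \cite{KNP} and in Engstr\"om's work on cut
ideals \cite{E}, and the general scheme of projecting and lifting is
developed in \cite{RS}. What is new here is that we add all the missing
edges at once. The triangle inequality then supplies a quadratic move
that improves some marginal and worsens none (Lemma~\ref{lem:descent}).
There are no sequences of moves to synchronize across a separation, and
cycles need no separate treatment. The only result we quote in proving
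Theorem~\ref{thm:DS} is Theorem~\ref{thm:fund}.

Section 2 contains the whole proof of Theorem~\ref{thm:DS}, in a more
general form. In Section 3 we read off explicit generators for the two
families.

\section{Graphs Built from Triangles}

\subsection{Swaps and Flips}

Write $h_{uv}(A)$ for the number of rows of $A$ in which the columns
$u$ and $v$ differ. This is Hamming distance, so it satisfies the
triangle inequality. Call two tableaux {\bf comparable} if they have
the same number of rows and the same column sums. In the columns $u,v$,
the numbers of pairs $10$ and $01$ have sum $h_{uv}$, and their
difference is determined by the column sums. So for comparable $A$ and
$B$:
\begin{itemize}
\item the $uv$-marginals agree if and only if $h_{uv}(A)=h_{uv}(B)$;
\item $h_{uv}(A)-h_{uv}(B)$ is even;
\item if $h_{uv}(A)>h_{uv}(B)$, then both $01$ and $10$ occur in the
columns $u,v$ of $A$.
\end{itemize}

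A {\bf swap} exchanges the entries of two rows in some set of columns.
It preserves the column sums. In any two columns $u,v$, it either fixes
the two pairs, exchanges them, or trades $\{01,10\}$ with $\{00,11\}$.
Only in the last case does $h_{uv}$ change, and then by $2$. A
{\bf $G$-swap} is a swap that preserves the $G$-marginals. These are
our moves of degree two.

For the moves of degree four, take three vertices $a,b,c$. Split the
other vertices into possibly empty sets $V_P,V_Q,V_R$ so that every
edge of $G$ lies inside one of
\begin{equation}\label{eq:parts}
\{a,b\}\cup V_P,\qquad \{b,c\}\cup V_Q,\qquad \{a,c\}\cup V_R .
\end{equation}
A {\bf $G$-flip} is a move
\begin{equation}\label{eq:flip}
\begin{bmatrix}
0&0&0&P_{00}&Q_{00}&R_{00}\\
0&1&1&P_{01}&Q_{11}&R_{01}\\
1&0&1&P_{10}&Q_{01}&R_{11}\\
1&1&0&P_{11}&Q_{10}&R_{10}
\end{bmatrix}-
\begin{bmatrix}
0&0&1&P_{00}&Q_{01}&R_{01}\\
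0&1&0&P_{01}&Q_{10}&R_{00}\\
1&0&0&P_{10}&Q_{00}&R_{10}\\
1&1&1&P_{11}&Q_{11}&R_{11}
\end{bmatrix},
\end{equation}
where the columns are $a,b,c,V_P,V_Q,V_R$ and the $P_{ij},Q_{ij},R_{ij}$
are arbitrary binary strings. It trades the even words on $a,b,c$ for
the odd ones, and each string travels with the pair of entries that
indexes it. On each of the sets \eqref{eq:parts} the rows are only
permuted, so the $G$-marginals are preserved.

\subsection{2-Trees and Their Subgraphs}

A {\bf 2-tree} is a graph grown from one edge by repeatedly joining a
new vertex to both ends of an existing edge. A 2-tree $H$ can be grown
from any of its edges, by induction. Indeed, let the last vertex $w$ be
joined to $u$ and $v$. For an edge of $H-w$, grow $H-w$ from it and then
add $w$. For the edge $uw$ (and likewise $vw$), add $v$ and then grow
$H-w$ from $uv$.

\begin{thm}\label{thm:main}
Let $G$ be a spanning subgraph of a 2-tree $H$. Then the $G$-swaps and
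$G$-flips form a Markov basis for $G$, so $I_G$ is generated in degrees
$2$ and $4$. If $G$ contains a cycle, then $\mu(G)=4$.
\end{thm}

This contains Theorem~\ref{thm:DS}. The cycle becomes a 2-tree when one
vertex is joined to all the others, and $K_{2,n}$ becomes a 2-tree when
the two vertices of its first part are joined.

We begin with the case $G=H$. This is an instance of the known gluing
of reducible models \cite{DoS,HS}, but it is quick to prove directly.

\begin{lem}\label{lem:tree}
Let $H$ be a 2-tree. Any two tableaux $A,B$ with the same $H$-marginals
are connected by $H$-swaps and $H$-flips.
\end{lem}

\begin{proof}
We use induction on the number of vertices. If $H$ is an edge, then $A$
and $B$ have the same rows. Otherwise let $w$ be the last vertex,
joined to $u$ and $v$.

Swaps and flips for $H-w$ extend to $H$. An $(H-w)$-swap fixes or
exchanges the two pairs in the columns $u,v$, and we do the same to the
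two entries in column $w$. For a flip, the edge $uv$ lies in one of the
sets \eqref{eq:parts}; we add $w$ to that set and append its entries to
the corresponding strings. By induction, we may therefore assume that
$A$ and $B$ agree, row by row, outside column $w$.

Call a row \emph{rising} if its $w$-entry is $0$ in $A$ and $1$ in $B$,
and \emph{falling} in the opposite case. Its \emph{type} is its pair of
entries in the columns $u,v$. Since the $uw$-marginals agree, there are
equally many rising and falling rows with any given $u$-entry. The same
holds for $v$.

If some rising row and some falling row have the same type, swap their
$w$-entries. If not, and $A\ne B$, take a rising row, of type $ij$, and
write $\bar\imath=1-i$. The equalities just noted give in turn a falling
row of type $i\bar\jmath$, a rising row of type $\bar\imath\bar\jmath$,
and a falling row of type $\bar\imath j$. Changing the $w$-entries of
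these four rows is an $H$-flip with $(a,b,c)=(u,v,w)$ and
$V_Q=V_R=\emptyset$. Either move lowers the number of entries in which
$A$ and $B$ differ, so repeating this we reach $B$.
\end{proof}

The next lemma lets us pass from $H$ to its subgraphs.

\begin{lem}\label{lem:descent}
Let $H$ be a 2-tree, and let $A,B$ be comparable tableaux with
$h_f(A)\ne h_f(B)$ for some edge $f$ of $H$. Then there are a tableau
$A'$ with the same $H$-marginals as $A$, and a swap in $A'$, such that
the swap changes $h_f$ and, for every edge $e$ of $H$, either leaves
$h_e$ unchanged or brings it closer to $h_e(B)$.
\end{lem}

\begin{proof}
The statement is unaffected by complementing one column in all the
tableaux. If there are $d$ rows, this replaces $h_e$ by $d-h_e$ for the
edges $e$ at that column. We grow $H$ from $f$ and use induction. If
$H$ is the edge $f$, we may assume $h_f(A)>h_f(B)$. Then $A$ has rows
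$01$ and $10$, and we swap them to $00$ and $11$.

Now let $w$ be the last vertex, joined to $u$ and $v$. Induction gives
$A'$ and a swap on the columns of $H-w$, say in rows $1$ and $2$. Since
$A'$ and $A$ have the same $uv$-marginal, we can match each row of $A'$
with a row of $A$ having the same entries in $u,v$, and copy the
$w$-entry from it. Any such matching gives $A'$ the $H$-marginals of
$A$. We are free to choose the partners of rows $1$ and $2$, and to
include $w$ in the swap or not. Only $h_{uw}$ and $h_{vw}$ remain to be
controlled.

If the swap leaves $h_{uv}$ unchanged, it fixes or exchanges the two
pairs in the columns $u,v$. We do the same in column $w$, and $h_{uw}$
and $h_{vw}$ do not change. Otherwise, complementing column $v$ if
necessary, we may assume that $h_{uv}(A)>h_{uv}(B)$ and that the swap
turns $\{01,10\}$ into $\{00,11\}$.

\emph{Case 1. For some $k$, both $01k$ and $10k$ occur in the columns
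$u,v,w$ of $A$.} Take these rows as the partners of rows $1$ and $2$.
The swap produces $00k$ and $11k$, so $h_{uw}$ and $h_{vw}$ do not
change.

\emph{Case 2. There is no such $k$.} Then in $A$, column $w$ takes one
value on all the rows $01$ and the other value on all the rows $10$. So
on the rows where $u$ and $v$ differ, $w$ always equals $u$ or always
equals $v$. By symmetry, say it equals $u$. This gives the equality in
\[
h_{vw}(A)-h_{uw}(A)\;=\;h_{uv}(A)\;>\;h_{uv}(B)\;\ge\;
h_{vw}(B)-h_{uw}(B),
\]
and the last step is the triangle inequality. Hence
$h_{vw}(A)>h_{vw}(B)$ or $h_{uw}(A)<h_{uw}(B)$. Rows $1$ and $2$ read
$\{010,101\}$ in the columns $u,v,w$. By including $w$ in the swap or
not, we can turn them into either of
\begin{align*}
&\{000,111\}, &&\text{which lowers $h_{vw}$ by $2$ and fixes $h_{uw}$,}\\
&\{001,110\}, &&\text{which raises $h_{uw}$ by $2$ and fixes $h_{vw}$.}
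\end{align*}
The differences $h_e(A)-h_e(B)$ are even, so one of these choices is as
required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every $H$-swap is a $G$-swap and every $H$-flip is a $G$-flip. Let $A$
and $B$ have the same $G$-marginals. We connect them by induction on
\[
\sum_{e\in E(H)}|h_e(A)-h_e(B)|.
\]
If the sum is zero, Lemma~\ref{lem:tree} applies. Otherwise take $A'$
and the swap from Lemma~\ref{lem:descent}. Lemma~\ref{lem:tree}
connects $A$ to $A'$. For an edge $e$ of $G$ we already have
$h_e(A')=h_e(B)$, so the swap leaves $h_e$ unchanged. It is therefore a
$G$-swap, and it lowers the sum. This proves the first assertion.

Now suppose that $G$ contains a cycle. Divide its vertices into three
nonempty arcs, and choose binary strings $X,Y,Z$ on these arcs. With
bars denoting complements, and zeros in all columns off the cycle,
consider
\begin{equation}\label{eq:three}
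\begin{bmatrix}
X&Y&Z\\ X&\bar Y&\bar Z\\ \bar X&Y&\bar Z\\ \bar X&\bar Y&Z
\end{bmatrix}-
\begin{bmatrix}
X&Y&\bar Z\\ X&\bar Y&Z\\ \bar X&Y&Z\\ \bar X&\bar Y&\bar Z
\end{bmatrix}.
\end{equation}
This is a move, since any two columns meet at most two of the arcs. In
any tableau with these marginals, the columns off the cycle vanish, and
the edges inside the arcs force each row to read $X$ or $\bar X$, then
$Y$ or $\bar Y$, then $Z$ or $\bar Z$. The eight possible rows form a
cube. The three edges of the cycle between the arcs say that adjacent
vertices of this cube have multiplicities adding up to $1$. So the two
tableaux in \eqref{eq:three} are the only ones with their marginals.
They share no row, so every Markov basis contains this move, up to
sign. Hence $\mu(G)=4$.
\end{proof}

It is a classical fact that every graph on at least three vertices with
no $K_4$ minor is a spanning subgraph of a 2-tree
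\cite[Section 7.3]{Di}. So we have also proved the upper bound in the
theorem of Kr\'al', Norine and Pangr\'ac.

\begin{cor}[\cite{KNP,EKS}]
If $G$ has no $K_4$ minor, then $I_G$ is generated in degrees $2$ and
$4$.
\end{cor}

\section{Cycles and Bipartite Graphs}

Develin and Sullivant also list the generators for their two families,
and we now recover those lists. The quadrics are immediate from the
definition. Given two rows, consider the subgraph of $G$ induced on the
columns where they differ. A $G$-swap exchanges the entries on a union
of components of this subgraph.

\subsection{Cycles}

The quartics in \cite[Theorem 3.2]{DeS} complement one arc of the cycle
in four rows. The two neighbors of the arc take all four pairs of
values, and the arc reads a fixed string or its complement according to
their parity. The moves \eqref{eq:three} have this form, and they alone
suffice. We claim no novelty for this sharper statement; see
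\cite[Section 5]{KRS}.

\begin{thm}
The ideal $I_{C_n}$ is generated by quadrics and the quartics
\eqref{eq:three}. Up to sign, each of these quartics belongs to every
Markov basis.
\end{thm}

\begin{proof}
The second assertion was proved above. For the first, we show that a
flip \eqref{eq:flip} either has the form \eqref{eq:three} or is a
sequence of $C_n$-swaps. Note that $V_P,V_Q,V_R$ must be the three open
arcs between $a,b,c$. For $x\in V_P$, let $x_{ij}$ be the entry of
$P_{ij}$ at $x$. Say that $x$ \emph{follows} $a$ if column $x$ equals
column $a$ or its complement, and similarly for $b$.

Suppose first that some $x\in V_P$ follows neither. Then
$x_{00}=x_{11}$ or $x_{01}=x_{10}$. Complementing the columns $b$ and
$c$ if necessary, assume the former. In each tableau of
\eqref{eq:flip}, the first and last rows agree at $x$ and at $c$. Swap
them on the open arc from $x$ to $c$ through $b$. For certain strings
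$P'$ and $P''$, the results are
\[
\begin{bmatrix}
0&1&0&P'&Q_{10}&R_{00}\\
0&1&1&P_{01}&Q_{11}&R_{01}\\
1&0&1&P_{10}&Q_{01}&R_{11}\\
1&0&0&P''&Q_{00}&R_{10}
\end{bmatrix}
\quad\text{and}\quad
\begin{bmatrix}
0&1&1&P'&Q_{11}&R_{01}\\
0&1&0&P_{01}&Q_{10}&R_{00}\\
1&0&0&P_{10}&Q_{00}&R_{10}\\
1&0&1&P''&Q_{01}&R_{11}
\end{bmatrix}.
\]
These differ by two $C_n$-swaps on $V_P$, so the flip is a sequence of
$C_n$-swaps.

Suppose next that, on the way from $a$ to $b$, a vertex $y$ following
$b$ comes before a vertex $x$ following $a$. In each tableau, the first
two rows agree at $a$ and at $x$. Swap them on the open arc from $a$ to
$x$ through $y$. The result is a flip with $y_{00}=y_{11}$, and the
previous paragraph applies.

In the remaining case, $V_P$ consists of vertices following $a$ and
then vertices following $b$. By symmetry we may assume the analogous
statement for $V_Q$ and $V_R$. The cycle then falls into three arcs,
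following $a$, $b$ and $c$ respectively, and the flip has the form
\eqref{eq:three}.
\end{proof}

Up to sign, a move \eqref{eq:three} is specified by the three edges
between the arcs and by the strings $X,Y,Z$ up to complement. So
$I_{C_n}$ has $\binom n3 2^{n-3}$ minimal generators of degree four.
For $n=3,4,5,6$ this gives $1,8,40,160$, in agreement with the
computations in \cite{DeS}.

\subsection{Complete Bipartite Graphs}

Let the parts of $K_{2,n}$ be $\{v_1,v_2\}$ and $\{w_1,\dots,w_n\}$.
The following moves are the ones used in \cite[Section 3.2]{DeS}.

\begin{thm}
The ideal $I_{K_{2,n}}$ is generated by the following moves:
\begin{enumerate}
\item exchange the $w_l$-entries of two rows that agree at $v_1$ and
$v_2$;
\item exchange the $v_1$-entries of two rows that agree at every $w_l$;
\item complement the $w_l$-entries of four rows that read
$000,011,101,110$ in the columns $v_1,v_2,w_l$.
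\end{enumerate}
\end{thm}

\begin{proof}
A swap can change a tableau while preserving its marginals only if the
columns where the two rows differ induce a disconnected subgraph. These
columns then lie in one part of $K_{2,n}$, so the swap is a composition
of moves of the first two kinds.

Now take $H=K_{2,n}+v_1v_2$, grown from $v_1v_2$. All the flips in the
proof of Theorem~\ref{thm:main} come from Lemma~\ref{lem:tree}. There
each flip is created with $(a,b,c)=(v_1,v_2,w_l)$ and
$V_Q=V_R=\emptyset$, and each later vertex is added to $V_P$. So it is
a move of the third kind.
\end{proof}

\end{document}
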